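\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\VNC}{\mathsf{VNC}}
\newcommand{\VAC}{\mathsf{VAC}}
\newcommand{\VF}{\mathsf{VF}}
\newcommand{\VBP}{\mathsf{VBP}}
\newcommand{\VP}{\mathsf{VP}}
\newcommand{\IMM}{\mathrm{IMM}}
\DeclareMathOperator{\diag}{diag}

\title{A Short Proof of Algebraic Pseudorandomness in $\VNC^0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Andrews constructed a hitting set generator for constant-depth arithmetic circuits that has stretch $n^{0.99}$ and whose outputs have constant-size formulas.
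His generator has annihilators of polynomial degree, so its correctness rests on a circuit lower bound and cannot be explained by degree.
We give a one-page proof of this theorem.
Our generator is the matrix with entries $v_j(s_{i,j}-s_{i,j-1})$, and a single Schur complement turns any of its annihilators into a circuit for iterated matrix multiplication.
The proof uses no circuit encodings, no theorem on the hardness of multiples, and no hybrid argument.
We also recover Andrews's results for formulas, branching programs, and the Geometric Ideal Proof System.
\end{abstract}

\section{Introduction}

\subsection{Polynomial Identity Testing}

A polynomial map $\G:\F^\ell\to\F^n$ \emph{hits} a class of polynomials if $P\circ\G\neq0$ for every nonzero $P$ in the class.
Such a hitting set generator reduces identity testing in $n$ variables to identity testing in $\ell$ variables, and $n-\ell$ is called its \emph{stretch}.
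A polynomial $P$ with $P\circ\G=0$ is an \emph{annihilator} of $\G$.
Showing that $\G$ hits a class thus means proving a lower bound for all of its nonzero annihilators.

Chatterjee and Tengse \cite{CT25} asked for generators that are cheaper to compute than the polynomials they hit.
Andrews \cite{And25} gave a generator of stretch $n^{0.99}$ that is computable in $\VNC^0$ (constant-size formulas) and hits $\VAC^0$ (constant-depth circuits of polynomial size).

\subsection{Generators from Degree Bounds}

As Andrews points out, the bare existence of such a generator also follows from Kayal's degree bound for annihilators \cite{Kay09} and a hybrid argument.
A chain of repeated powers from \cite[Section 2.1]{BMS13} could replace Kayal's example.
The following monomial variant of that chain, analyzed like the Kronecker substitution, needs no hybrid argument.

\begin{proposition}\label{prop:degree}
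Let $\F$ be any field and set $x_0=x_{\ell+1}=1$.
Any number of copies of the map $(x_1,\dots,x_\ell)\mapsto(x_ix_{i+1}^2)_{i=0}^{\ell}$, on disjoint variables, hits all polynomials of degree less than $2^\ell$.
\end{proposition}

\begin{proof}
It suffices to show that distinct monomials of degree less than $2^\ell$ have distinct images.
Suppose two of them have the same image, and let $(\gamma_0,\dots,\gamma_\ell)$ be the difference of their exponent vectors within one copy.
Comparing powers of $x_i$ gives $\gamma_i=-2\gamma_{i-1}$, so $\gamma_i=(-2)^i\gamma_0$.
Since $|\gamma_\ell|<2^\ell$, all $\gamma_i$ are zero.
\end{proof}

With $\ell=\lceil\log^2n\rceil$, this gives stretch $\Omega(n/\log^2n)$ against every family of polynomial degree.
It therefore proves Theorems 1.1--1.3 of \cite{And25} as they are literally stated, over every field and with no hardness assumption.

Andrews's construction achieves more than this.
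His generator \emph{does} have an annihilator of polynomial degree and polynomial circuit size, and yet it has none in $\VAC^0$.
This feature is his stated main contribution, and it is what makes his proof complexity results significant.
We treat it as part of the theorem to be proved.

\subsection{Our Contributions}

Our main result is a short proof of the following form of \cite[Theorem 1.1]{And25}.
From here on, $\F$ has characteristic zero and $\eps\in(0,1)$ is an arbitrary constant.

\begin{theorem}\label{thm:main}
There is an explicit hitting set generator for $\VAC^0$ with $n$ outputs and stretch at least $n^{1-\eps}$ such that
\begin{enumerate}
\item each output has degree at most $2$ and depends on at most $3$ variables, so the generator is $\VNC^0$-computable, and
\item the generator has a nonzero annihilator in $\VBP\subseteq\VP$, namely a determinant.
\end{enumerate}
\end{theorem}

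The only lower bound we cite is that of Limaye, Srinivasan, and Tavenas \cite{LST21} for iterated matrix multiplication, on which \cite{And25} also relies.
Some input of this kind is unavoidable, because Theorem~\ref{thm:main} implies that the determinant is not in $\VAC^0$.

The same argument applies to formulas.

\begin{theorem}\label{thm:vf}
If the $q\times q$ determinant requires formulas of size $q^{\omega(1)}$, then the generator of Theorem~\ref{thm:main} hits $\VF$.
\end{theorem}

Andrews assumes the stronger hypothesis that this lower bound holds for border formulas.
The weaker hypothesis can also be reached by combining his work with \cite{BKRRSS25} or \cite{DG25}.
For completeness, we include his result for branching programs, which needs a different generator.

\begin{theorem}\label{thm:vbp}
If some family $(f_q)\in\VP$ requires branching programs of size $q^{\omega(1)}$, then there is a $\VNC^0$-computable hitting set generator for $\VBP$ with stretch at least $n^{1-\eps}$ and a nonzero annihilator in $\VP$.
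\end{theorem}

\subsection{Our Techniques}

The proof in \cite{And25} has five stages.
It encodes a circuit for the determinant gate by gate, and it describes the annihilator ideal of this encoding using Jacobians and resultants.
It then reduces each annihilator to a multiple of the determinant.
Next it invokes the theorem of Andrews and Forbes \cite{AF22}, proved with the straightening law, that such multiples are hard.
Finally, it increases the stretch by a hybrid argument.
The later factorization theorem of \cite{BKRRSS25} can replace \cite{AF22}, but it leaves the other stages in place.

We replace the five stages by two observations.
First, rank-deficient matrices can be generated locally.
Differences of consecutive variables give a matrix whose rows sum to zero, and rescaling the columns makes its kernel vector generic.
A tall matrix already has large stretch, so there is nothing to amplify.
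Second, an annihilator $P$ of this generator vanishes on matrices of the form $L\diag(0,1,\dots,1)R$.
Hence $P(L\diag(z,1,\dots,1)R)$ is divisible by $z$.
Gaussian elimination lets us put the output of a branching program in the place of $z$ while moving $L$ and $R$ only infinitesimally.
That output can then be read off from the lowest-order term.

Several ingredients are borrowed.
Telescoping masks are used for locality by Applebaum, Ishai, and Kushilevitz \cite{AIK06}, and again in \cite{And25}.
The matrix we attach to a branching program is essentially Valiant's \cite{Val79}.
Andrews and Forbes \cite{AF22} introduced low-rank matrices as a generator for $\VAC^0$, with entries that are long inner products.
They also introduced the strategy of changing bases, isolating a leading term, and projecting it to a branching program.
Our Lemma~\ref{lem:key} amounts to the maximal-minor case of their theorem, in the exact form that Dey and Guo \cite{DG25} obtained by straightening and isolation.
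To our knowledge, the generator and the direct proof of that lemma are new.

\subsection{Organization}

Section~\ref{sec:prelim} fixes conventions.
Sections~\ref{sec:generator} and~\ref{sec:vac} contain the whole proof of Theorem~\ref{thm:main}.
The rest of Section~\ref{sec:inst} treats formulas and branching programs, Section~\ref{sec:ips} treats the Geometric Ideal Proof System, and Section~\ref{sec:open} lists open problems.

\section{Preliminaries}\label{sec:prelim}

Circuits and formulas have unbounded fan-in, and their size is the number of wires.
A \emph{branching program} is a layered directed graph with one source and one sink, whose edges are labeled by affine forms.
It computes the sum, over all source--sink paths, of the product of the labels.
Its \emph{size} is the number of vertices, and its \emph{length} is the number of edges on a source--sink path.

The classes $\VAC^0$, $\VF$, $\VBP$, and $\VP$ consist of the families of polynomial degree that have polynomial-size constant-depth circuits, formulas, branching programs, and circuits, respectively.
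A sequence of maps $\G_n$ with $n$ outputs hits a class if, for every family $(P_n)$ of nonzero $n$-variate polynomials in the class, $P_n\circ\G_n\neq0$ for all large $n$.

An \emph{affine substitution} of $P$ is obtained by replacing each variable of $P$ with an affine form.
We write $[t^i]F$ for the coefficient of $t^i$ in $F$.
We use \emph{interpolation} in its usual form: if $F$ has degree at most $D$ in $t$, then $[t^i]F$ is an $\F$-linear combination of the values of $F$ at any $D+1$ distinct values of $t$.

\section{A $\VNC^0$-Computable Generator}\label{sec:generator}

\subsection{Generating Rank-Deficient Matrices}

\begin{definition}
Let $K\ge N\ge2$.
The seed consists of variables $s_{i,j}$ and $v_j$ for $1\le i\le K$ and $1\le j\le N-1$.
Set $s_{i,0}=s_{i,N}=0$ and $v_N=1$.
The map $\G_{K,N}$ outputs the $K\times N$ matrix with $(i,j)$ entry
\[
v_j\,(s_{i,j}-s_{i,j-1}).
\]
\end{definition}

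For example, when $N=3$, row $i$ is $\bigl(v_1s_{i,1},\ v_2(s_{i,2}-s_{i,1}),\ -s_{i,2}\bigr)$.
The seed length is $(K+1)(N-1)$, so the stretch is $K-N+1$.

\begin{lemma}\label{lem:image}
Every $N\times N$ minor annihilates $\G_{K,N}$.
Conversely, if $X\in\F^{K\times N}$ satisfies $Xu=0$ for a vector $u$ with no zero entry, then $X$ is in the image of $\G_{K,N}$.
\end{lemma}

\begin{proof}
The output is $S\diag(v_1,\dots,v_N)$, where each row of $S$ sums to zero, so its rank is less than $N$.
For the converse, scale $u$ so that $u_N=1$, and take $v_j=1/u_j$ and $s_{i,j}=\sum_{k\le j}X_{i,k}u_k$.
The requirement $s_{i,N}=0$ is exactly $Xu=0$.
\end{proof}

\subsection{Annihilators Compute Branching Programs}

\begin{lemma}\label{lem:key}
Let $P$ be a nonzero annihilator of $\G_{K,N}$ of degree $\delta$.
Let $f(x)$ be computed by a branching program of size at most $N+1$ and length $d\ge2$.
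Then $f$ is a linear combination of at most $(d\delta+1)(\delta+1)$ affine substitutions of $P$.
\end{lemma}

\begin{proof}
Let $D(z)$ be the $N\times N$ matrix $\diag(z,1,\dots,1)$, and let $L$ and $R$ be $K\times N$ and $N\times N$ matrices of variables.
The polynomial $P(L\,D(z)\,R)$ is nonzero, since it becomes $P(L)$ at $z=1$ and $R=I$.
It vanishes at $z=0$.
Indeed, for $R$ in a nonempty Zariski-open set, the vector $u=R^{-1}e_1$ exists and has no zero entry.
Then $L\,D(0)\,Ru=0$ for every $L$, so Lemma~\ref{lem:image} gives $P(L\,D(0)\,R)=0$.
We can therefore write
\begin{equation}\label{eq:order}
P(L\,D(z)\,R)=z^m\,H(L,R,z),\qquad m\ge1,\quad H(L,R,0)\neq0.
\end{equation}
Fix matrices $L_0,R_0$ over $\F$ with $\gamma:=H(L_0,R_0,0)\neq0$.

Add isolated vertices so that the branching program has exactly $N-1$ inner vertices.
Let $a$ be the vector of labels leaving the source, $b$ the vector of labels entering the sink, and $Y$ the matrix of labels between inner vertices.
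Then $a^{\top}Y^jb$ equals $f$ for $j=d-2$ and is zero otherwise.
Let $t$ and $w$ be new variables.
Since $Y$ is nilpotent, $W:=(I-tY)^{-1}=\sum_jt^jY^j$ has polynomial entries, and $t^2a^{\top}Wb=t^df$.
Multiplying out confirms the Schur complement factorization
\begin{equation}\label{eq:schur}
M:=\begin{pmatrix}t^dw&-ta^{\top}\\ tb&I-tY\end{pmatrix}
=\underbrace{\begin{pmatrix}1&-ta^{\top}W\\0&I\end{pmatrix}}_{A}
\begin{pmatrix}t^d(w+f)&0\\0&I\end{pmatrix}
\underbrace{\begin{pmatrix}1&0\\ tb&I-tY\end{pmatrix}}_{B}.
\end{equation}

Now substitute $L=L_0A$, $R=BR_0$, and $z=t^d(w+f)$ into \eqref{eq:order}.
Because $A\equiv B\equiv I\pmod t$, we get
\[
P(L_0MR_0)\equiv\gamma\,t^{dm}(w+f)^m\pmod{t^{dm+1}}.
\]
As $m\gamma\neq0$ in characteristic zero, it follows that
\[
f=\frac{1}{m\gamma}\,[t^{dm}w^{m-1}]\,P(L_0MR_0).
\]
The polynomial $P(L_0MR_0)$ has degree at most $d\delta$ in $t$ and at most $\delta$ in $w$.
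For fixed $t,w\in\F$, it is an affine substitution of $P$, since the entries of $M$ are then affine in $x$.
Interpolation in $t$ and $w$ finishes the proof.
\end{proof}

\section{Instantiating the Generator}\label{sec:inst}

\subsection{Low-Depth Circuits}\label{sec:vac}

Let $\IMM_{q,d}$ be the $(1,1)$ entry of a product of $d$ matrices of distinct variables, each of size $q\times q$.
It has a branching program of size $q(d-1)+2$ and length $d$.

\begin{theorem}[\cite{LST21}]\label{thm:lst}
For every $\Delta$ there is a $c>0$ such that, for all large $q$ and $d=\lfloor\sqrt{\log q}\rfloor$, every depth-$\Delta$ circuit for $\IMM_{q,d}$ over a field of characteristic zero has size at least $q^{d^{c}}$.
\end{theorem}

\begin{lemma}\label{lem:vac}
Fix $\Delta$.
Every depth-$\Delta$ circuit for a nonzero annihilator of $\G_{K,N}$ has size at least $N^{(\log N)^{\Omega(1)}}$.
\end{lemma}

\begin{proof}
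Suppose the circuit has size $S$, so that the annihilator has degree at most $S^\Delta$.
Apply Lemma~\ref{lem:key} to $\IMM_{q,d}$ with $q=\lfloor\sqrt N\rfloor$ and $d=\lfloor\sqrt{\log q}\rfloor$.
The affine forms add two layers below the circuit, and the linear combination adds two above it.
So $\IMM_{q,d}$ has a circuit of depth $\Delta+4$ and size $(NS^\Delta)^{O(1)}$.
Theorem~\ref{thm:lst} now gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $N=\lfloor n^{\eps/2}\rfloor$ and $K=\lfloor n/N\rfloor$.
Let $\G_n$ be $\G_{K,N}$ with $n-KN$ fresh variables appended to both the seed and the output.
For large $n$, the stretch is
\[
K-N+1\ge n^{1-\eps/2}-n^{\eps/2}\ge n^{1-\eps}.
\]
Item 1 holds by definition.
Item 2 holds by Lemma~\ref{lem:image}, because the $N\times N$ determinant has a branching program of size $O(N^3)$ \cite{MV97}.

A nonzero annihilator of $\G_n$ becomes a nonzero annihilator of $\G_{K,N}$ once the appended variables are set to suitable constants.
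By Lemma~\ref{lem:vac}, it requires size $n^{\omega(1)}$ at every constant depth.
\end{proof}

\subsection{Formulas}

\begin{proof}[Proof of Theorem~\ref{thm:vf}]
Suppose a nonzero annihilator of $\G_{K,N}$ has a formula of size $S$, and hence degree at most $S$.
By \cite{MV97}, Lemma~\ref{lem:key} applies to the $q\times q$ determinant for some $q=\Theta(N^{1/3})$.
It gives this determinant a formula of size $(NS)^{O(1)}$, so $S\ge N^{\omega(1)}$.
We pass from $\G_{K,N}$ to $\G_n$ as before.
\end{proof}

\subsection{Branching Programs}

A generator annihilated by a determinant cannot hit $\VBP$.
In this subsection only, we therefore use Andrews's encoding of a circuit, with a shorter analysis.
We need a special case of the closure of $\VBP$ under factoring \cite{ST21}.
The proof below follows the Lagrange inversion approach of \cite{BKRRSS25}, in a logarithmic form that goes back to Gessel \cite{Ges80}.

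\begin{lemma}\label{lem:root}
Let $h(u)$ and $Q(u,z)\neq0$ be polynomials with $Q(u,h(u))=0$.
If $Q$ has a branching program of size $S$, then $h$ has one of size $S^{O(1)}$.
\end{lemma}

\begin{proof}
Write $Q=(z-h)^mU$ with $m\ge1$ and $U(u,h(u))\neq0$.
Note that $\deg h\le\deg Q\le S$.
After translating $u$ and $z$ and rescaling $Q$, we may assume that $h(0)=0$ and $U(0,0)=1$.
Then $g:=h(t^2u)/t$ is a polynomial that is divisible by $t$, has degree less than $2S$ in $t$, and equals $h$ at $t=1$.
In the ring $\F[u,z,z^{-1}][[t]]$, we have
\[
E:=\frac{Q(t^2u,tz)}{(tz)^m}=\Bigl(1-\frac gz\Bigr)^m\,U(t^2u,tz),
\]
and both factors on the right are congruent to $1$ modulo $t$.
Take logarithms.
No negative power of $z$ occurs in $\log U(t^2u,tz)$, so $[z^{-1}]\log E=-mg$.
Hence
\[
mg\equiv[z^{-1}]\sum_{j=1}^{2S}\frac{(1-E)^j}{j}\pmod{t^{2S}}.
\]
The sum is a Laurent polynomial in $t$ and $z$ with exponents of absolute value $O(S^2)$, and $mh$ is a sum of $2S$ of its coefficients.
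For fixed nonzero $t,z\in\F$, it has a branching program of size $O(S^3)$.
Clearing denominators and interpolating at such points gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vbp}]
By homogenization \cite{Str73}, $f_q(x)$ has a fan-in two circuit whose size and formal degree are $q^{O(1)}$.
Replace all gates of formal degree zero by constants.
Assign variables $y_1,\dots,y_r$ to the internal gates in topological order, ending with the output.
Let $p_i(x,y_1,\dots,y_{i-1})$ be the sum or product of two children that defines gate $i$.

The triangular map $T(x,y)=(x,\,y_1-p_1,\dots,y_r-p_r)$ has a polynomial inverse.
To evaluate the inverse at $u=(x,e)$, run the circuit and add $e_i$ at gate $i$.
Let $h(u)$ be the resulting value of $y_r$.
Then $h(x,0)=f_q(x)$.
Moreover, $h$ has circuit size and degree $q^{O(1)}$, since adding $e_i$ changes no formal degree.
The $\VNC^0$-computable map $(T(x,y),y_r)$ has stretch $1$, and its image is the graph of $h$.

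Choose $q=n^{\Omega(1)}$ so that this map has at most $n^{\eps/2}$ outputs.
Take $k=\lceil n^{1-\eps}\rceil$ disjoint copies, and append fresh variables to reach $n$ outputs.
Name the outputs of the $i$th copy $(u^{(i)},z_i)$.
Then $z_1-h(u^{(1)})$ is an annihilator in $\VP$.

Let $P$ be any nonzero annihilator.
Substitute $z_i=h(u^{(i)})$ for $i=1,\dots,k$ in turn, and stop just before the first substitution that gives zero.
Fix all variables outside that copy to constants that keep the polynomial nonzero.
The result is a nonzero $Q(u,z)$ with $Q(u,h(u))=0$, and it is obtained from $P$ by setting variables to constants.
By Lemma~\ref{lem:root}, a branching program of size $S$ for $P$ gives one of size $S^{O(1)}$ for $h$, and hence for $f_q$.
Thus $S\ge n^{\omega(1)}$.
\end{proof}

\section{The Geometric Ideal Proof System}\label{sec:ips}

A \emph{Geometric IPS refutation} \cite{GP18} of a system $g_1=\dots=g_k=0$ is a polynomial $\rho$ with $\rho(g_1,\dots,g_k)=0$ and $\rho(0)=1$.
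Generators yield hard systems for this proof system \cite{GKSS17}.
Ours gives a particularly simple instance of \cite[Theorem 1.4]{And25}.

\begin{theorem}
The system $\G_{N,N}-I=0$ consists of $N^2$ equations, each of degree at most $2$ in at most $3$ variables.
It has a Geometric IPS refutation in $\VBP$, but none in $\VAC^0$.
Under the hypothesis of Theorem~\ref{thm:vf}, it has none in $\VF$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:image}, $\det(I+Z)$ is a refutation.
If $\rho(Z)$ is any refutation, then $\rho(X-I)$ is a nonzero annihilator of $\G_{N,N}$.
Apply Lemma~\ref{lem:vac} and the proof of Theorem~\ref{thm:vf}.
\end{proof}

The same shift handles branching programs.
Take the generator of Theorem~\ref{thm:vbp}, and equate it to a point at which its $\VP$ annihilator is nonzero.
The resulting system has a refutation in $\VP$ and, under the hypothesis of that theorem, none in $\VBP$.

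\section{Conclusion and Open Problems}\label{sec:open}

Theorem~\ref{thm:main} reduces to the two identities \eqref{eq:order} and \eqref{eq:schur}, together with a lower bound for iterated matrix multiplication.
Two limitations of \cite{And25} remain.

The first is that the stretch is sublinear.
Our generator lowers the rank of a matrix by one.
Is there a local generator that lowers the rank by a constant fraction and still hits $\VAC^0$?

The second is the characteristic.
Lemma~\ref{lem:key} divides by the multiplicity $m$, which may vanish in small characteristic.
Does $\G_{K,N}$ hit $\VAC^0$ over every field?

\end{document}
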